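\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\LARGE \bf An elementary approach to the optimal}
\vskip 2mm
{\LARGE \bf matching problem for the Jacobi model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 7mm

\begin{abstract}
Let $\mu^n$ be the empirical measure of $n$ independent points drawn from the Jacobi
distribution $d\mu(x)=C_{\alpha,\beta}(1-x)^{\alpha-1}(1+x)^{\beta-1}dx$ on $[-1,1]$, and let
$W_2$ be the quadratic Kantorovich distance for the metric $|\arccos x-\arccos y|$. We give a
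short proof of J.-X.~Zhu's theorem
$$
\lim_{n\to\infty} n\,\E\left[W_2^2(\mu^n,\mu)\right]=\sum_{k=1}^\infty\frac1{k(k+d-1)},
\qquad d=\alpha+\beta .
$$
An exact formula for the mean cost reduces the theorem to a Taylor expansion, dominated
convergence and a telescoping sum. The proof works for all $\alpha,\beta>0$, where the original
one requires $\alpha,\beta\ge\frac12$. A separate argument shows that
$\frac n{\log n}\E[W_2^2(\mu^n,\mu)]\to\frac\pi4$ for every product of two Jacobi distributions,
which contains both of Zhu's two-dimensional theorems.
\end{abstract}

\section{Introduction and main results}\label{S1}

The optimal matching problem asks how far a random sample has to be moved in order to reproduce
its own law, or a second sample. On a compact metric space $(E,\rho)$, the cost of the move is
measured by the quadratic Kantorovich distance
$$
W_2(\nu,\mu)=\inf_\gamma\left(\int_{E\times E}\rho^2(x,y)\,d\gamma(x,y)\right)^{1/2},
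$$
where $\gamma$ runs over the couplings of the probability measures $\nu$ and $\mu$. For
independent random variables $X_1,\ldots,X_n$ with law $\mu$, put
$\mu^n=\frac1n\sum_{i=1}^n\delta_{X_i}$. The question is to find the behaviour of
$\E[W_2^2(\mu^n,\mu)]$ as $n\to\infty$.

For the uniform law on $[0,1]$, the mean cost equals $\frac1{6n}$ (see \cite{BL19}). On the unit
square it is of order $\frac{\log n}n$, by the theorem of Ajtai, Koml\'os and Tusn\'ady
\cite{AKT84}. The exact constant $\frac1{4\pi}$ was obtained by Ambrosio, Stra and Trevisan
\cite{AST19}, who justified a PDE ansatz from \cite{CLPS14}.

Zhu \cite{Z19} carried the method of \cite{AST19} over to the Jacobi model. This is the interval
$[-1,1]$ with the measure and the metric
$$
d\mu(x)=C_{\alpha,\beta}(1-x)^{\alpha-1}(1+x)^{\beta-1}dx,\qquad
\rho(x,y)=|\arccos x-\arccos y| .
$$
The symmetric model of dimension $d$ corresponds to $\alpha=\beta=\frac d2$. The proof in
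\cite{Z19} relies on curvature and heat kernel bounds, uniform deviation inequalities for the
smoothed sample, a regularization estimate from \cite{AG19}, and the Hopf--Lax semigroup.

The aim of this note is to prove the main theorem of \cite{Z19} without any of these tools.

\begin{theorem}\label{t1}
Let $\mu$ be the Jacobi measure with parameters $\alpha,\beta>0$, and let $d=\alpha+\beta$. Then
$$
\lim_{n\to\infty} n\,\E\left[W_2^2(\mu^n,\mu)\right]=\sum_{k=1}^\infty\frac1{k(k+d-1)} .
$$
\end{theorem}

Theorem~1 of \cite{Z19} is the case $\alpha=\beta\ge\frac12$, and it is extended there to
$\alpha,\beta\ge\frac12$. The other two theorems of \cite{Z19} concern the product of two such
measures, with the metric $(\rho^2(x_1,y_1)+\rho^2(x_2,y_2))^{1/2}$. They give the order
$\frac{\log n}n$, and the exact constant when both factors are arcsine laws
($\alpha=\beta=\frac12$). Both follow from the next statement.

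\begin{theorem}\label{t2}
Let $\mu$ be the product of two Jacobi measures with arbitrary positive parameters. Then
$$
\lim_{n\to\infty}\frac n{\log n}\,\E\left[W_2^2(\mu^n,\mu)\right]=\frac\pi4 .
$$
\end{theorem}

We also recover the bipartite versions: if $\nu^n$ is an independent copy of $\mu^n$, replacing
$W_2(\mu^n,\mu)$ by $W_2(\mu^n,\nu^n)$ doubles the limit in both theorems.

\bigskip

The earlier work closest to our proof of Theorem~\ref{t1} concerns a law on the line with
density $f$ and distribution function $F$, and the integral
\begin{equation}\label{J}
J=\int\frac{F(1-F)}f .
\end{equation}
Bobkov and Ledoux \cite[Section~5]{BL19} bound the mean cost by $\frac{2J}{n+1}$. Under
regularity assumptions, del Barrio, Gin\'e and Utzet \cite{BGU05} show that $nW_2^2(\mu^n,\mu)$
converges in law to a functional of the Brownian bridge with mean $J$. Caracciolo, D'Achille and
Sicuro \cite{CDS19} derive the bipartite constant $2J$ from an expansion of the order statistics.
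The role of $J$ is therefore well known. To deduce Theorem~\ref{t1} along these lines, one needs
a limit theorem for quantiles, a uniform integrability estimate at the endpoints, where $f$ may
vanish, and the value of $J$.

The simplification here is that the first two steps can be avoided. Taking the expectation
first, we write the mean cost exactly as the integrated error of a Bernstein polynomial
(Lemma~\ref{l1}). Its pointwise limit is given by Voronovskaya's theorem (see \cite{Lo86}), whose
usual proof we reproduce, and one concavity inequality bounds it by a constant (Lemma~\ref{l2}).
The value of $J$ comes from the classical recurrence for incomplete beta functions
(Lemma~\ref{l3}), without spectral theory. The only fact about transport that is used is the
optimality of the monotone coupling on the line.

For Theorem~\ref{t2}, the arcsine case is the result of \cite{AST19} on the square $[0,\pi]^2$,
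after the change of variables $\theta=\arccos x$. In all other cases the density in these
variables vanishes or blows up at the boundary, so the results of \cite{AGT22,X26} for positive
regular densities do not apply directly. Our upper bound keeps the smoothing and interpolation
scheme of \cite{AST19,L17}, but replaces the uniform deviation inequalities by a second moment
computation at one point. Our lower bound tests the optimal coupling against a truncated
eigenfunction series. It borrows from \cite{AG19} the idea of controlling the Hessian uniformly;
see \cite{BL21} for a related use of Fourier series.

The paper is organized as follows. Section~\ref{S2} gives the exact formula for the mean cost,
Section~\ref{S3} estimates its integrand, and Section~\ref{S4} computes $J$. Theorem~\ref{t1} is
deduced in Section~\ref{S5}. Section~\ref{S6} proves Theorem~\ref{t2} and is not needed for
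Theorem~\ref{t1}.

\section{Jacobi model and a formula for the mean cost}\label{S2}

The map $\theta=\arccos x$ is an isometry from $([-1,1],\rho)$ onto $[0,\pi]$ with its usual
distance. From now on we work in this variable, in which $\mu$ has density
$$
f(\theta)=\frac1{B(\alpha,\beta)}\,\sin^{2\alpha-1}\Big(\frac\theta2\Big)
\cos^{2\beta-1}\Big(\frac\theta2\Big),\qquad 0<\theta<\pi .
$$
Let $F$ be its distribution function, and set
$$
Q=F^{-1},\qquad \Phi(u)=\int_0^uQ(v)\,dv,\qquad 0\le u\le1 .
$$
The function $Q$ is continuous and increasing on $[0,1]$ and $C^1$ on $(0,1)$, hence absolutely
continuous, and $Q'\circ F=1/f$. Since $F/f=O(\theta)$ near $0$ and $(1-F)/f=O(\pi-\theta)$
near $\pi$, the function $F(1-F)/f$ is bounded by some constant $M$. Equivalently,
\begin{equation}\label{M}
Q'(v)\le\frac M{v(1-v)},\qquad 0<v<1 .
\end{equation}

Let $F_n(\theta)=\mu^n([0,\theta])$ and $Q_n(u)=\inf\{\theta:F_n(\theta)\ge u\}$. The optimality
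of the monotone coupling (see \cite[Section~2]{BL19}) means that
$W_2^2(\mu^n,\mu)=\int_0^1(Q_n-Q)^2du$.

\begin{lemma}[Exact formula for the mean cost]\label{l1}
For every $n\ge1$,
$$
\E\left[W_2^2(\mu^n,\mu)\right]
=2\int_0^\pi\Big(\E\big[\Phi(F_n(\theta))\big]-\Phi(F(\theta))\Big)\,d\theta .
$$
\end{lemma}

\begin{proof}
We have $\E\int_0^1Q_n^2\,du=\E[X_1^2]=\int_0^1Q^2du$. Expanding the square therefore gives
$$
\E\left[W_2^2(\mu^n,\mu)\right]=2\,\E\int_0^1Q\,(Q-Q_n)\,du .
$$
For $0<u<1$, the conditions $Q_n(u)\le\theta$ and $u\le F_n(\theta)$ are equivalent, and likewise
for $Q$ and $F$. Hence
$$
Q(u)-Q_n(u)=\int_0^\pi\big(\mathbf 1_{\{u\le F_n(\theta)\}}-\mathbf 1_{\{u\le F(\theta)\}}\big)\,d\theta .
$$
Multiply by $Q(u)$, integrate in $u$, and apply Fubini's theorem.
\end{proof}

\section{Binomial fluctuation bounds}\label{S3}

The integrand in Lemma~\ref{l1} involves a single binomial variable, namely $nF_n(\theta)$.

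\begin{lemma}[Domination and pointwise limit]\label{l2}
Let $0<p<1$, let $nZ_n$ be binomial with parameters $n$ and $p$, and put
$D_n(p)=2n\big(\E[\Phi(Z_n)]-\Phi(p)\big)$. Then
$$
0\le D_n(p)\le2M\qquad\text{and}\qquad\lim_{n\to\infty}D_n(p)=p(1-p)\,Q'(p).
$$
\end{lemma}

\begin{proof}
By Taylor's formula, for $0\le z\le1$,
$$
\Phi(z)=\Phi(p)+Q(p)(z-p)+(z-p)^2R(z),\qquad
R(z)=\int_0^1(1-t)\,Q'\big((1-t)p+tz\big)\,dt .
$$
Since $\E[Z_n]=p$, it follows that
$$
D_n(p)=2\,\E\big[n(Z_n-p)^2R(Z_n)\big],\qquad\text{where}\quad\E\big[n(Z_n-p)^2\big]=p(1-p).
$$
The function $v(1-v)$ is concave and nonnegative on $[0,1]$, so at $v=(1-t)p+tz$ it is at least
$(1-t)p(1-p)$. Thus \eqref{M} gives $0\le R\le\frac M{p(1-p)}$, and the first claim follows.

Next, $R$ is bounded and continuous at $p$, and $Z_n\to p$ in probability, so $R(Z_n)\to R(p)$
in $L^2$. Also $\E[n^2(Z_n-p)^4]\le3p^2(1-p)^2+\frac{p(1-p)}n\le1$. By the Cauchy--Schwarz
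inequality, $D_n(p)\to2p(1-p)R(p)=p(1-p)Q'(p)$.
\end{proof}

\section{Computation of the constant}\label{S4}

We now evaluate the integral \eqref{J} for the Jacobi model.

\begin{lemma}[Value of $J$]\label{l3}
$$
J=\int_0^\pi\frac{F(1-F)}f\,d\theta=\sum_{k=1}^\infty\frac1{k(k+d-1)} .
$$
\end{lemma}

\begin{proof}
Put $s=\sin^2(\theta/2)$ and $H(s)=F(\theta)$. Then $(ds/d\theta)^2=s(1-s)$ and
$$
J=\int_0^1\frac{H(1-H)}w\,ds,\qquad
w(s)=s(1-s)H'(s)=\frac{s^\alpha(1-s)^\beta}{B(\alpha,\beta)} .
$$
Let $m_k=\int_0^1r^kdH(r)$ and $H_k(s)=m_k^{-1}\int_0^sr^kdH(r)$, so that $H_0=H$. For $s<r<1$ we
have $H_k(s)\le\frac{s^k}{r^k(1-H(r))}$, which tends to $0$ as $k\to\infty$. For $k\ge1$,
$$
(s^{k-1}w)'=\big[(k+\alpha-1)s^{k-1}-(k+d-1)s^k\big]H' .
$$
Integration over $[0,1]$ gives $(k+\alpha-1)m_{k-1}=(k+d-1)m_k$. Integration over $[0,s]$ then
gives $s^{k-1}w=(k+d-1)m_k(H_{k-1}-H_k)$. The differences telescope, and so
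$$
\frac{H(s)}{w(s)}=\sum_{k=1}^\infty\frac{s^{k-1}}{(k+d-1)\,m_k},\qquad0<s<1 .
$$
Multiply this positive series by $1-H(s)$ and integrate term by term, using
$\int_0^1s^{k-1}(1-H)\,ds=m_k/k$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{S5}

By Lemma~\ref{l1}, Lemma~\ref{l2} and dominated convergence,
$$
n\,\E\left[W_2^2(\mu^n,\mu)\right]=\int_0^\pi D_n(F(\theta))\,d\theta
\ \longrightarrow\ \int_0^\pi\frac{F(1-F)}f\,d\theta .
$$
Lemma~\ref{l3} identifies the limit, and Theorem~\ref{t1} is proved. \qed

\bigskip

For the bipartite version, let $\widetilde Q_n$ be the quantile function of $\nu^n$. By
independence,
\begin{equation}\label{bip}
\E\left[W_2^2(\mu^n,\nu^n)\right]=\int_0^1\E\big[(Q_n-\widetilde Q_n)^2\big]du
=2\int_0^1\Var(Q_n)\,du\le2\,\E\left[W_2^2(\mu^n,\mu)\right].
\end{equation}
For fixed $u\in(0,1)$, the central limit theorem for a sample quantile
\cite[Corollary~21.5]{V98} says that $\sqrt n\,(Q_n(u)-Q(u))$ converges in law to a centred
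Gaussian variable with variance $u(1-u)Q'(u)^2$. Hence
$\liminf n\,\E[(Q_n(u)-\widetilde Q_n(u))^2]\ge2u(1-u)Q'(u)^2$. The right-hand side has integral
$2J$, so Fatou's lemma and \eqref{bip} give $n\,\E[W_2^2(\mu^n,\nu^n)]\to2J$.

\section{Proof of Theorem~\ref{t2}}\label{S6}

In angular variables, $\mu$ has a density $f(x)=f_1(x_1)f_2(x_2)$ on $\Omega=(0,\pi)^2$, and the
metric is Euclidean. We first collect the classical facts that we need.

For one factor, say $f_1$ with parameters $\alpha,\beta$, let $\phi_k(\theta)$ be the Jacobi
polynomial $P_k^{(\alpha-1,\beta-1)}(\cos\theta)$, normalized in $L^2(f_1d\theta)$. It satisfies
$(f_1\phi_k')'=-\lambda_kf_1\phi_k$ with $\lambda_k=k(k+\alpha+\beta-1)$. For $k\ge1$ we have
$\phi_k'=c\sqrt{\lambda_k}\,\sin\theta\,\widetilde\phi_{k-1}$, where $\widetilde\phi$ corresponds
to the parameters $\alpha+1,\beta+1$ and $c$ does not depend on $k$ \cite[Chapter~IV]{S75}. In
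particular $f_1\phi_k'$ vanishes at both endpoints. By \cite[Theorem~7.32.2 and (4.3.3)]{S75},
$$
\phi_k(\theta)^2\le C\Big(\theta+\frac1k\Big)^{1-2\alpha},\qquad0\le\theta\le\frac\pi2,\quad k\ge1,
$$
and the same holds on $[\frac\pi2,\pi]$ with $\pi-\theta$ and $\beta$. Consequently
$f_1\phi_k^2\le C(1+f_1)$ and $f_1\phi_k'^2\le C\lambda_k$.

From now on $k\in\N^2$, $\phi_k$ is the tensor product of the two eigenfunctions, and $\lambda_k$
is the sum of the two eigenvalues. Thus $\lambda_k=|k|^2+O(|k|)$, and $\lambda_k>0$ for $k\ne0$.
The following properties hold.

\begin{itemize}
\item[(a)] The $\phi_k$ form an orthonormal basis of $L^2(\mu)$ with $\phi_0=1$, and
$\int\nabla\phi_k\cdot\nabla\psi\,d\mu=\lambda_k\int\phi_k\psi\,d\mu$ for all
$\psi\in C^1(\overline\Omega)$.

\item[(b)] We have $f\phi_k^2\le b$ and $f|\nabla\phi_k|^2\le\lambda_kb$, where
$b(x)=C(1+f_1(x_1))(1+f_2(x_2))$ is Lebesgue integrable. Hence, by the differential equation,
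$|\nabla^j\phi_k|\le C_K|k|^j$ on each compact set $K\subset\Omega$, for $k\ne0$ and $0\le j\le3$.

\item[(c)] For $t>0$, the series $p_t(x,y)=\sum_ke^{-t\lambda_k}\phi_k(x)\phi_k(y)$ converges
uniformly together with its gradient, since the bounds above are polynomial in $k$. Its sum is
positive, by a theorem of Karlin and McGregor \cite{KM60} (see also \cite[Section~2]{NS13}).
\end{itemize}

We treat the upper and lower bounds separately.

\begin{proposition}\label{up}
$\displaystyle\limsup_{n\to\infty}\frac n{\log n}\,\E\left[W_2^2(\mu^n,\mu)\right]\le\frac\pi4$.
\end{proposition}

\begin{proof}
Let $t=\sqrt{\log n}/n$. Define $u=\frac1n\sum_iU_i$ and $V=\frac1n\sum_iV_i$, where
$$
U_i(x)=p_t(X_i,x),\qquad
V_i(x)=\sum_{k\ne0}\frac{e^{-t\lambda_k}}{\lambda_k}\,\phi_k(X_i)\nabla\phi_k(x).
$$
Then $U_i\ge0$, $\E[U_i]=1$ and $\E[V_i]=0$. By (a) and comparison with an integral over a
quadrant,
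$$
A_n:=\E\int|V|^2d\mu=\frac1n\sum_{k\ne0}\frac{e^{-2t\lambda_k}}{\lambda_k}
\sim\frac\pi4\,\frac{\log n}n .
$$
Moreover $f\,\E|V|^2\le A_nb$ pointwise, by (b).

\emph{Regularization.} Put $c_{jk}=\int x_j\phi_k\,d\mu$ for $j=1,2$. Bessel's inequality for the
orthonormal fields $\nabla\phi_k/\sqrt{\lambda_k}$ gives $\sum_k\lambda_kc_{jk}^2\le1$. Sending
each $\delta_{X_i}$ to $U_i\mu$, we obtain
\begin{equation}\label{reg}
\E\left[W_2^2(\mu^n,u\mu)\right]\le\iint|x-y|^2p_t(x,y)\,d\mu(x)d\mu(y)
=2\sum_{j,k}(1-e^{-t\lambda_k})c_{jk}^2\le4t .
\end{equation}
Since $t=o(A_n)$, it suffices to show that $\E[W_2^2(u\mu,\mu)]\le(1+o(1))A_n$.

\emph{Interpolation.} We use the Benamou--Brenier inequality \cite[Theorem~8.3.1]{AGS08}: if a
weakly continuous curve of probability measures on $\overline\Omega$ solves
$\partial_s\sigma_s+\operatorname{div}(v_s\sigma_s)=0$ in the sense of distributions on
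$(0,1)\times\R^2$, then $W_2(\sigma_0,\sigma_1)\le\int_0^1\|v_s\|_{L^2(\sigma_s)}ds$. By (a),
$\int V\cdot\nabla\psi\,d\mu=\int(u-1)\psi\,d\mu$ for smooth $\psi$. So the inequality applies to
$\sigma_s=(1-s+su)\mu$ and $v_s=\chi_s(u)V$, where $\chi_s(z)=(1-s+sz)^{-1}$. With Minkowski's
inequality, it gives
\begin{equation}\label{BB}
\E\left[W_2^2(u\mu,\mu)\right]^{1/2}\le\int_0^1I_n(s)^{1/2}ds,\qquad
I_n(s):=\int\E\big[|V|^2\chi_s(u)\big]d\mu\le\frac{A_n}{1-s} .
\end{equation}
As $(1-s)^{-1/2}$ is integrable, it remains to prove that $I_n(s)\le(1+o(1))A_n$ for each fixed
$s<1$.

\emph{Estimate at one point.} Fix $x\in\Omega$ and put
$\delta_n(x)=\frac1n\E[U_1(x)^2]=\frac1np_{2t}(x,x)$. By (b), $\delta_n(x)\le C_x/(nt)\to0$. The
function $\chi=\chi_s$ is decreasing on $[0,\infty)$, where it is bounded together with $\chi'$
and $\chi''$. At the point $x$,
$$
\E\big[|V|^2\chi(u)\big]=\frac1n\E\big[|V_1|^2\chi(u)\big]
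+\frac{n-1}n\E\big[V_1\cdot V_2\,\chi(u)\big].
$$
In the first term, $\chi(u)\le\chi(u-\frac{U_1}n)$. This last variable is independent of $V_1$,
and its mean is at most $1+\|\chi'\|_\infty(\sqrt{\delta_n}+\frac1n)$. In the second term, $V_1$
and $V_2$ are centred, so $\chi(u)$ may be replaced by the second difference
$$
\chi(u)-\chi\Big(u-\frac{U_1}n\Big)-\chi\Big(u-\frac{U_2}n\Big)+\chi\Big(u-\frac{U_1+U_2}n\Big),
$$
whose absolute value is at most $\|\chi''\|_\infty U_1U_2/n^2$. By independence and the
Cauchy--Schwarz inequality, the second term is thus at most
$\|\chi''\|_\infty\,\delta_n\,\frac1n\E|V_1|^2$. Now $\frac1n\E|V_1|^2=\E|V|^2$ and
$\frac1n\le\delta_n$. Using simply $\chi\le\frac1{1-s}$ when $\delta_n>1$, we conclude that
$$
\E\big[|V|^2\chi(u)\big]\le\big(1+C_s\min(1,\sqrt{\delta_n})\big)\,\E|V|^2 .
$$
Hence $I_n(s)\le A_n\big(1+C_s\int_\Omega b\,\min(1,\sqrt{\delta_n})\,dx\big)$, and the integral
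tends to $0$ by dominated convergence.
\end{proof}

\begin{proposition}\label{low}
$\displaystyle\liminf_{n\to\infty}\frac n{\log n}\,\E\left[W_2^2(\mu^n,\mu)\right]\ge\frac\pi4$.
\end{proposition}

\begin{proof}
Write $W=W_2(\mu^n,\mu)$. For $h\in C_c^\infty(\Omega)$, let $\Lambda$ be the supremum of the
operator norm of $\nabla^2h$. Integrating Taylor's formula against an optimal coupling gives
\begin{equation}\label{taylor}
\int h\,d(\mu^n-\mu)\le\|\nabla h\|_{L^2(\mu)}W+\tfrac12\Lambda W^2 .
\end{equation}

\emph{Choice of $h$.} Fix $\varepsilon\in(0,1)$, and take $\eta\in C_c^\infty(\Omega)$ with
$0\le\eta\le1$ and $\int(1-\eta)^2b\,dx\le\varepsilon^2$. By (b),
$\|(1-\eta)\phi_k\|_{L^2(\mu)}\le\varepsilon$, so
$(1-\varepsilon)^2\le\Var_\mu(\eta\phi_k)\le1$ for $k\ne0$. The constants $c,C>0$ below may
depend on $\varepsilon$ and $\eta$. Let $N=\sqrt n/\log n$. With all sums taken over
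$0<|k|\le N$, put
$$
\xi_k=\int\eta\phi_k\,d(\mu^n-\mu),\qquad g=\sum\frac{\xi_k}{\lambda_k}\phi_k,\qquad h=\eta g,
\qquad S_n=\frac1n\sum\frac1{\lambda_k}\sim\frac\pi4\,\frac{\log n}n .
$$
Both $\int h\,d(\mu^n-\mu)$ and $\int|\nabla g|^2d\mu$ equal $\sum\xi_k^2/\lambda_k$, while
$\E\int g^2d\mu\le\frac1n\sum\lambda_k^{-2}=o(S_n)$. Therefore
\begin{equation}\label{en}
\E\int h\,d(\mu^n-\mu)\ge(1-\varepsilon)^2S_n,\qquad\E\int|\nabla h|^2d\mu\le(1+o(1))S_n .
\end{equation}

\emph{The Hessian is small.} For fixed $x$, we have $\partial_{ij}h(x)=\int\psi\,d(\mu^n-\mu)$,
where $\psi=\eta\sum a_k\phi_k$ and $a_k=\lambda_k^{-1}\partial_{ij}(\eta\phi_k)(x)$. By (b),
$|a_k|\le C$, so $\|\psi\|_\infty$ and $\int\psi^2d\mu$ are at most $CN^2$. Bernstein's inequality
then gives, uniformly in $x$,
$$
\PP\big(|\partial_{ij}h(x)|>\varepsilon/4\big)\le2e^{-cn/N^2}=2e^{-c\log^2n}.
$$
Also $|\xi_k|\le C$, so that $\Lambda\le CN^2$ and $|\nabla^3h|\le CN^3$ for every sample. A union
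bound over a grid of mesh $n^{-2}$ shows that
$\PP(\Lambda>\varepsilon)\le Cn^4e^{-c\log^2n}$ for large $n$. Hence
\begin{equation}\label{hess}
\E\big[\Lambda\mathbf 1_{\{\Lambda>\varepsilon\}}\big]=o(S_n).
\end{equation}

\emph{Conclusion.} Take expectations in \eqref{taylor}. By \eqref{en}, \eqref{hess} and
$W^2\le2\pi^2$,
$$
(1-\varepsilon)^2S_n\le(1+o(1))\sqrt{S_n\,\E[W^2]}+\varepsilon\,\E[W^2]+o(S_n).
$$
The number $\ell=\liminf\E[W^2]/S_n$ is finite by Proposition~\ref{up}, and it satisfies
$(1-\varepsilon)^2\le\sqrt\ell+\varepsilon\ell$. Letting $\varepsilon\to0$ gives $\ell\ge1$.
\end{proof}

Theorem~\ref{t2} is proved. For its bipartite version, let $T$ and $\widetilde T$ be the optimal
maps from $\mu$ to $\mu^n$ and $\nu^n$, given by Brenier's theorem. They are independent and
identically distributed, so as in \eqref{bip},
$$
\E\left[W_2^2(\mu^n,\nu^n)\right]\le\int\E|T-\widetilde T|^2d\mu
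\le2\,\E\left[W_2^2(\mu^n,\mu)\right].
$$
For the lower bound, repeat the proof of Proposition~\ref{low} with $\mu^n-\nu^n$ in place of
$\mu^n-\mu$ and with $W=W_2(\mu^n,\nu^n)$. The new $h$ is the difference of two independent
copies of the old one. So \eqref{en} holds with $2S_n$ in place of $S_n$, and \eqref{hess} holds
with threshold $2\varepsilon$. Since
$\|\nabla h\|_{L^2(\nu^n)}\le\|\nabla h\|_{L^2(\mu)}+\Lambda W_2(\nu^n,\mu)$, inequality
\eqref{taylor} acquires the extra term $\Lambda W_2(\nu^n,\mu)W$. By the upper bounds, its mean is
at most $3\varepsilon S_n$ for large $n$. Letting $\varepsilon\to0$ gives
$\liminf\E[W^2]/S_n\ge2$.

\begin{remark}
The order $n^{-2/m}$ found in \cite{Z19} for products of $m\ge3$ factors also follows. In that
case \eqref{reg} and \eqref{BB} bound the mean cost by $C(t+A_n)$, with $A_n\le Ct^{1-m/2}/n$,
and we take $t=n^{-2/m}$. Conversely, $\mu$ is absolutely continuous, so for small $c>0$ any $n$
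balls of radius $cn^{-1/m}$ cover at most half of its mass. Hence
$W_2^2(\mu^n,\mu)\ge\frac12c^2n^{-2/m}$.
\end{remark}

\end{document}
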